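# Center, PI-degree and Azumaya locus of stated SL(n)-skein algebras at all roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the center and the PI-degree of the stated $\mathrm{SL}(n)$-skein algebra of every essentially bordered pb surface, at every root of unity and over any ground domain. Interior punctures are allowed. The center is spanned by explicit products of Frobenius images, corner minors and peripheral loops, with no localization. This proves a conjecture of Karuo and Wang. Over $\mathbb C$ we also determine the Azumaya locus. The proofs use leading terms in a basis of quantum matrix monomials.

## 1. Introduction

### 1.1. Background

Lê and Sikora [LS] attach to a punctured bordered (pb) surface $\Sigma$ its stated $\mathrm{SL}(n)$-skein algebra $\mathcal S_n(\Sigma)$. Suppose that $\Sigma$ is essentially bordered, meaning that each component has non-empty boundary. At a root of unity, $\mathcal S_n(\Sigma)$ is then an affine domain [LY] which is finite over its center [Wan, KW1]. The Unicity theorem [BG02, FKL] describes its irreducible representations of maximal dimension in terms of the center, the PI-degree and the Azumaya locus. These were known in the following cases.

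1. Karuo and Wang [KW1] treat odd roots of unity and surfaces without interior punctures. They compute the PI-degree and describe the center up to localization. For orders prime to $2n$, they conjecture that the localization can be dropped [KW1, Conjecture 5.24].
2. Their sequel [KW2] computes the PI-degree at even roots of unity, again without interior punctures. It leaves out one family of orders when some boundary circle has an odd number of punctures.
3. For $n=2$, Yu [Yu] computes the PI-degree at all roots of unity, and the center up to multiplication by boundary elements.
4. Surfaces with one boundary edge correspond to quantum graph algebras. Baseilhac, Faitg and Roche [BFR] find their centers and PI-degrees in all Lie types, for odd orders (prime to $n$ in type $A_{n-1}$). Ganev, Jordan and Safronov [GJS] find the Azumaya locus for odd orders when there are no interior punctures.
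5. The bigon gives $\mathcal O_q(\mathrm{SL}(n))$. For its center and that of quantum matrices, see [Enr, JZ].

### 1.2. Main results

Throughout, $\Sigma$ is a connected essentially bordered pb surface other than the monogon, whose algebra is the ground ring. Its compactification $\overline\Sigma$ has genus $g$ and $b$ boundary circles. Of these, $t$ are *even* and $o=b-t$ are *odd*, according to their number of punctures. There are $s$ boundary edges and $p$ interior punctures. Put
$$r=s-\chi(\Sigma)=s+2g+b+p-2 .$$
When $\zeta=q^{1/n}$ is a root of unity, put
$$m'=\operatorname{ord}\zeta,\quad \ell=\operatorname{ord}q,\quad m=\operatorname{ord}q^2,\quad d=m'/m=\gcd(2n,m'),\quad d_0=m'/\ell=\gcd(n,m').$$

Traverse the boundary in the negative direction. An edge $e$ ends at a puncture $v(e)$, is followed by the edge $e^+$, and is preceded by $e^-$. Let $c_e$ be the corner arc around $v(e)$ from $e$ to $e^+$, and let $H=H_1(\overline\Sigma,\partial\Sigma;\mathbb Z)$. Let $P$ be the weight lattice of $\mathfrak{sl}_n$, with fundamental weights $\varpi_j$ and class map $[\,\cdot\,]\colon P\to\mathbb Z_n$. A stated web $\alpha$ has a class $[\alpha]\in H/nH$ and a weight $\mathrm{wt}_e\alpha\in P$ on each edge.

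For each puncture $v$ and $1\le j<n$ there is an element $\mathsf g_{v,j}$, defined in Section 3.2. If $v=v(e)$, it is the quantum minor of $c_e$ with rows $1,\dots,j$ and columns $n-j+1,\dots,n$. Up to a unit, this is the element $\mathsf g^v_j$ of [LY, KW1]. If $v$ is interior, it is the loop around $v$ colored by the $j$-th exterior power. For $\lambda=\sum_j\lambda_j\varpi_j$, write $\mathsf g_v^\lambda=\prod_j\mathsf g_{v,j}^{\lambda_j}$. Let $\mathcal F$ be the Frobenius map.

**Theorem 1.** *Let $\zeta$ be any root of unity in any ground domain. The center of $\mathcal S_n(\Sigma)$ is spanned by the products*
$$\mathcal F(\alpha)\prod_v\mathsf g_v^{\lambda_v},$$
*where $\alpha$ is a stated web, all coordinates of the $\lambda_v$ lie in $\{0,\dots,m-1\}$, and there are $\mu_e\in P$ with*
$$m\,\mathrm{wt}_e\alpha+\lambda_{v(e)}+\lambda_{v(e^-)}=\ell\mu_e\ \text{ for all }e,\qquad 2m[\alpha]+\ell\sum_e[\mu_e]c_e\in m'H.\tag{1.1}$$

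**Corollary 2.** *If $\gcd(m',2n)=1$, the center is generated by the image of $\mathcal F$, the $\mathsf g_{v,j}$ with $v$ interior, and the elements*
$$\mathsf g_{v_1,j}^{k}\,\mathsf g_{v_2,j}^{m-k}\cdots\mathsf g_{v_{2i-1},j}^{k}\,\mathsf g_{v_{2i},j}^{m-k}\qquad(0<k<m),$$
*where $v_1,\dots,v_{2i}$ are the consecutive punctures of an even boundary circle. In particular, [KW1, Conjecture 5.24] holds.*

The rank of $\mathcal S_n(\Sigma)$ over its center is the square of its PI-degree. Write $\mathrm{val}$ for the 2-adic valuation.

**Theorem 3.** *For any root of unity in any ground domain,*
$$\operatorname{rank}_{\mathcal Z}\mathcal S_n(\Sigma)=\kappa\; d_0^{\,r-p-t}\;m^{(n^2-1)r-(n-1)(p+t)},$$
*where*
$$\kappa=\begin{cases}1&m'\text{ odd},\\ 4^{-g-\lfloor o/2\rfloor}&1=\mathrm{val}(m')\le \mathrm{val}(n),\\ 4^{-g-\max(o-1,0)}&2\le \mathrm{val}(m')\le \mathrm{val}(n),\\ 2^{(n-1)s}&\mathrm{val}(m')=1,\ n\text{ odd},\\ 2^{(n-1)s-o}&\mathrm{val}(m')=\mathrm{val}(n)+1,\ n\text{ even},\\ 2^{(n-1)(s-o)}&\mathrm{val}(m')\ge \mathrm{val}(n)+2.\end{cases}$$

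For $p=0$ this recovers the stated-algebra ranks of [KW1, KW2] and supplies the cases omitted there, namely the third and fifth lines with $o>0$. For $s=1$, $n$ even and $m'=nm$ with $m$ odd, the PI-degree is $(n/2)^gm^{g(n^2-1)+pn(n-1)/2}$. This is the value conjectured in [BFR] for the corresponding graph algebra.

**Theorem 4.** *Let the ground ring be $\mathbb C$ and let $\zeta$ be any root of unity.*

*(a) If $m\ge3$ or $m=n=2$, the Azumaya locus consists of the smooth points of the spectrum of the center at which $\mathsf g_{v,j}^{m'}\neq0$ for all $j$ and all $v$ on odd boundary circles.*

*(b) Otherwise, the Azumaya locus is the whole smooth locus.*

### 1.3. Method and further directions

After homogenization, $\mathcal S_n(\Sigma)$ degenerates to a quantum affine space on the entries of $r$ matrices. The key observation is that the leading monomials of the $\mathsf g_{v,j}$ and of the $r$ quantum determinants partition these entries into diagonals. As a result, every central monomial of the degeneration lifts to a central element without denominators.

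Computing centers from leading terms is a classical strategy [DCP, JZ], used for skein algebras in [FKL, Yu]. Filtrations from saturated systems appear in [LY]. The proof of Theorem 4 follows the approach to smooth and Azumaya loci in [BG97] and uses Frobenius forms as in [BGS]; compare also [Zhu].

We do not treat reduced stated skein algebras or surfaces with empty boundary. Nor do we classify the representations over non-Azumaya points.

## 2. Preliminaries

### 2.1. Notations

The ground ring $\mathcal R$ is a commutative domain with an invertible element $\hat q$, and $\zeta=\hat q^{2n}$. For $x\in\frac1n\mathbb Z$, $q^x$ means $\zeta^{nx}$. A *unit* is an element $\pm\hat q^{\,i}$, and $\doteq$ denotes equality up to a unit. If $q$ is not a root of unity, we put $m=0$. Write $\mathcal S=\mathcal S_n(\Sigma)$ and $\bar i=n+1-i$.

The lattice $P$ is generated by $w_1,\dots,w_n$, with $\sum w_i=0$ and $(w_i,w_j)=\delta_{ij}-\frac1n$. We have $\varpi_j=w_1+\dots+w_j$ and $[w_i]=1$, so that
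$$n(\mu,\mu')\equiv-[\mu][\mu']\pmod n.\tag{2.1}$$

### 2.2. Skein relations

We use the conventions of [KW1, Section 2]. Points on an edge are called *earlier* or *later* according to the negative orientation. A diagram is *negatively ordered* if later endpoints are higher. An endpoint with state $i$ has weight $w_{\bar i}$ if the web leaves $\Sigma$ there, and $-w_i$ otherwise. The weights $\mathrm{wt}_e$ and the class in $H/nH$ grade $\mathcal S$. We need three local rules from [LS].

**(R1)** Let $T$ be $q^{1/n}$ times the positive crossing. Then $T-T^{-1}=q-q^{-1}$. Next to two negatively ordered, equally oriented endpoints with states $(i,i')$, it acts by
$$(i,i')\mapsto q^{\delta_{ii'}}(i',i)+\delta_{i'<i}(q-q^{-1})(i,i').$$

**(R2)** A strand passing near an edge can be cut there. The result is a sum over $i$, with unit coefficients, of diagrams whose two new endpoints are negatively ordered with states $(i,\bar i)$.

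**(R3)** Take two endpoints on an edge with consecutive heights. Suppose the earlier has state $i$ and weight $\mu$, and the later has state $i'$ and weight $\mu'$. Write $U(i,i')$ if the earlier is higher and $N(i,i')$ if the later is higher. Then
$$U(i,i')=q^{(\mu,\mu')}N(i,i')+\sum_{a\ge1}f_a\,N(i+a,i'-a),\qquad f_a\in(q-q^{-1})\mathbb Z[\hat q^{\pm1}].$$
The terms of the sum are called *corrections*. For equal orientations, a correction requires $i<i'$ and swaps the states. For opposite orientations, it requires $i'=\bar i$.

Rule (R3) is the triangularity of the $R$-matrix on the standard representation and its dual. It follows from relations (2.6)–(2.8) of [KW1].

### 2.3. The bigon

The algebra of the bigon is $\mathcal O_q(\mathrm{SL}(n))=\mathcal O_q(M_n)/(\det_q-1)$ [LS]. The generator $u_{ij}$ is the arc with initial state $i$ and terminal state $j$. For $i<k$ and $j<l$,
$$u_{ij}u_{il}=qu_{il}u_{ij},\quad u_{ij}u_{kj}=qu_{kj}u_{ij},\quad u_{il}u_{kj}=u_{kj}u_{il},\quad [u_{ij},u_{kl}]=(q-q^{-1})u_{il}u_{kj}.\tag{2.2}$$
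Ordered monomials form a basis of $\mathcal O_q(M_n)$. Each homogeneous component embeds in the free module $\mathcal O_q(\mathrm{SL}(n))$.

Reversing the arc $u_{ij}$ gives a unit times the antipode of $u_{\bar j\bar i}$. The antipode sends the quantum minor $\det_qu_{I,J}$ to a unit times $\det_qu_{J^c,I^c}$ [LS, PW].

### 2.4. The saturated system

Fix a saturated system $B$. This is a set of $r$ disjoint oriented arcs that cut $\Sigma$ into disks, called *faces*, each containing one puncture. Thicken the arcs to *bands*. By [LS] (see [KW1, Theorem 2.2]), including negatively ordered diagrams from the bands into $\Sigma$ gives a linear isomorphism
$$\iota\colon\mathcal O_q(\mathrm{SL}(n))^{\otimes B}\to\mathcal S .$$

The two ends of a band are called *half-edges*, and $h^*$ is the end opposite to $h$. We write $h<h'$ if both lie on one edge and $h$ is earlier. Every edge contains a half-edge, and the half-edges divide it into *gaps*. Let $h^-$ and $h^+$ be the gaps just before and just after $h$.

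The side of a band that starts at $h^+$ ends at $(h^*)^-$. We call it the *side of $h$*. The face of a puncture $v$ is bounded by the sides of half-edges $h_1,\dots,h_N$ with $(h_i^*)^-=h_{i+1}^+$.

- If $v$ is interior, the indices are cyclic.
- If $v=v(e)$, then $h_1$ is last on $e$ and $h_N^*$ is first on $e^+$.

Each half-edge belongs to exactly one such list.

We have $H_1(\Sigma,\partial\Sigma)=\mathbb Z^B$. For $a\in\mathbb Z^B$, put $a_h=a_\beta$ if $h$ is the terminal end of $\beta$, and $a_h=-a_\beta$ if it is the initial end. Define
$$\partial_ea=\sum_{h\subset e}a_h,\qquad\langle a,a'\rangle=\sum_\beta a_\beta a'_\beta+\sum_{h'<h}a_ha'_{h'}.$$
Up to a global sign, $\langle a,a'\rangle$ is the intersection number of $a'$ with the chain obtained by sliding the ends of $a$ back to the boundary punctures. So it descends to $H$, which has rank $r-p$. It is unimodular on $H$ by Poincaré–Lefschetz duality.

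The side of $h$ pairs with $a'$ to give $\sum_{h'<h^*}a'_{h'}-\sum_{h'\le h}a'_{h'}$. Summing along a face gives
$$\langle c_e,\cdot\rangle=-\partial_e.\tag{2.3}$$
Since $\Sigma$ is connected, $\sum_ec_e=0$ is the only relation among the $c_e$, both in $H$ and in $H/2H$.

### 2.5. The Frobenius map

At a root of unity there is an algebra embedding $\mathcal F$ into $\mathcal S$ from the skein algebra with parameter $\hat q^{m^2}$. It replaces a stated arc by $m$ copies parallel in the framing direction [KW1, Proposition 4.4]; see also [Wan, KLW].

## 3. Leading terms

### 3.1. The homogenized skein algebra

Let $E=B\times\{1,\dots,n\}^2$ and $L=\mathbb Z^E$. We identify $\varepsilon\in E$ with its basis vector and view $\mathbf k\in L$ as one $n\times n$ matrix for each band. Let $\deg\mathbf k\in\mathbb Z^B$ record the sum of the entries in each band, and let $|\mathbf k|$ be the total sum.

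For $\mathbf k\in\mathbb N^E$, let $u^{\mathbf k}\in\mathcal O_q(M_n)^{\otimes B}$ be the ordered monomial. With central variables $y_\beta$, put
$$x^{\mathbf k}=\iota(u^{\mathbf k})\,y^{\deg\mathbf k},\qquad\widetilde{\mathcal S}=\bigoplus_{\mathbf k\in\mathbb N^E}\mathcal R\,x^{\mathbf k}\subset\mathcal S[y_\beta:\beta\in B].$$
We write $x_\varepsilon$ for $x^\varepsilon$.

The vector $(\beta,i,j)$ has state $i$ and weight $-w_i$ at the initial end of $\beta$. It has state $j$ and weight $w_{\bar j}$ at the terminal end. Extending linearly gives the state sum $\mathrm{st}_h$ and the weight $\mathrm{wt}_h$ on $L$. Put $\mathrm{wt}_e=\sum_{h\subset e}\mathrm{wt}_h$. Then $[\mathrm{wt}_h\mathbf k]=(\deg\mathbf k)_h$.

Define a skew form $\omega_0$ on $L$ by
$$\omega_0\big((\beta,i,j),(\beta,k,l)\big)=\delta_{ik}\operatorname{sgn}(l-j)+\delta_{jl}\operatorname{sgn}(k-i),$$
with different bands orthogonal. Put
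$$\omega(\mathbf k,\mathbf l)=\omega_0(\mathbf k,\mathbf l)+\sum_{h<h'}\big((\mathrm{wt}_h\mathbf k,\mathrm{wt}_{h'}\mathbf l)-(\mathrm{wt}_{h'}\mathbf k,\mathrm{wt}_h\mathbf l)\big),\qquad\chi(\mathbf k,\mathbf l)=q^{\omega(\mathbf k,\mathbf l)}.$$

Let $\mathrm{pos}(h)=1,2,\dots$ be the position of $h$ on its edge, and put $\mathrm{ht}=\sum_h\mathrm{pos}(h)\,\mathrm{st}_h$. Order $L$ first by $|\cdot|$, then by $\mathrm{ht}$, and then lexicographically, reading each matrix row by row. This order $\prec$ is translation invariant and well-orders $\mathbb N^E$. The *leading exponent* of a nonzero element of $\widetilde{\mathcal S}$ is the largest $\mathbf k$ that occurs in it.

**Proposition 3.1.** *$\widetilde{\mathcal S}$ is a subalgebra. Modulo basis elements with exponents $\prec\mathbf k+\mathbf l$,*
$$x^{\mathbf k}x^{\mathbf l}\doteq x^{\mathbf k+\mathbf l},\qquad x^{\mathbf k}x^{\mathbf l}=\chi(\mathbf k,\mathbf l)\,x^{\mathbf l}x^{\mathbf k}.$$

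*Proof.* The webs $\iota(u^{\mathbf k})\iota(u^{\mathbf l})$ and $\iota(u^{\mathbf k}u^{\mathbf l})$ differ only in the heights of their endpoints. To pass from the first to the second, each endpoint of the first factor at $h$ must move below each endpoint of the second factor at $h'$, for all $h<h'$.

Apply (R3) to each exchange. A correction changes only states, and it changes $\mathrm{ht}$ by $a(\mathrm{pos}(h)-\mathrm{pos}(h'))<0$. Hence
$$\iota(u^{\mathbf k})\iota(u^{\mathbf l})=q^{\sum_{h<h'}(\mathrm{wt}_h\mathbf k,\,\mathrm{wt}_{h'}\mathbf l)}\,\iota(u^{\mathbf k}u^{\mathbf l})+\iota(f),$$
where $f$ has degree $\deg(\mathbf k+\mathbf l)$ and smaller $\mathrm{ht}$.

The relations (2.2) preserve $\mathrm{ht}$, and $u_{il}u_{kj}$ is lexicographically smaller than $u_{ij}u_{kl}$. So, modulo lower terms, $u^{\mathbf k}u^{\mathbf l}\doteq u^{\mathbf k+\mathbf l}$ and $u^{\mathbf k}u^{\mathbf l}=q^{\omega_0(\mathbf k,\mathbf l)}u^{\mathbf l}u^{\mathbf k}$. ∎

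Thus leading exponents are additive, and $\widetilde{\mathcal S}$ is a domain generated by the $x_\varepsilon$. Since $\det_q$ maps to $1$, we have $y_\beta^n\in\widetilde{\mathcal S}$. Its leading exponent is the identity matrix $I_\beta$ in the band $\beta$.

The algebra $\mathcal O_q(\mathrm{SL}(n))$ is $\mathbb Z_n$-graded. Each graded piece is the increasing union of the homogeneous components of $\mathcal O_q(M_n)$ in one residue class. Therefore
$$\mathcal S[y_\beta^{\pm1}]=\bigoplus_{0\le a_\beta<n}y^a\,\widetilde{\mathcal S}[y_\beta^{-n}].\tag{3.1}$$
Because the $y^a$ are central, the centers decompose in the same way. This has two consequences.

- Setting all $y_\beta=1$ maps $\mathcal Z(\widetilde{\mathcal S})$ onto $\mathcal Z(\mathcal S)$.
- The two algebras have the same rank over their centers.

### 3.2. Elements attached to punctures

We first work over $\mathbb Q(\hat q)$. Put
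$$N_j=\sum_{\sigma\in\mathfrak S_j}q^{-2\operatorname{inv}\sigma},\qquad \mathsf a_j=N_j^{-1}\sum_{\sigma\in\mathfrak S_j}(-q)^{-\operatorname{inv}\sigma}T_\sigma.$$
This antisymmetrizer on $j$ strands is an idempotent on which each $T$ acts by $-q^{-1}$.

Let $c$ be an arc and $I,J$ be $j$-element sets. Take the negatively ordered diagram of $j$ parallel copies of $c$, with $\mathsf a_j$ inserted and with initial states $I$ and terminal states $J$ in increasing order. The *bundle* $c(I,J)$ is $N_j$ times this diagram.

**Lemma 3.2.**

*(a) Repeating a state at one end of a bundle gives zero. Permuting the states by $\sigma$ multiplies the bundle by $(-q)^{-\operatorname{inv}\sigma}$.*

*(b) If cutting $c$ at an edge gives $c'$ and $c''$, then $c(I,J)$ is a sum over $K$, with unit coefficients, of the negatively ordered unions $c'(I,K)\cup c''(\bar K,J)$.*

*(c) In the bigon, $c(I,J)\doteq\det_qu_{I,J}$ if $c$ is the core. If $c$ is the reversed core, then $c(I,J)\doteq\det_qu_{\bar J^c,\bar I^c}$.*

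*(d) When an end of a bundle exchanges heights with other endpoints, all corrections vanish in two cases: if it is later and has states $\{1,\dots,j\}$, and if it is earlier and has states $\{n-j+1,\dots,n\}$.*

*Proof.* (a) follows from (R1).

For (b), duplicate $\mathsf a_j$ and apply (R2) to each strand. By (a), the $j!$ orderings of $K$ contribute a unit times $\sum_\sigma q^{-2\operatorname{inv}\sigma}=N_j$. This normalizes the second bundle.

For (c), the half twist acts on $\mathsf a_j$ by a unit, so we may reverse the height order at one end. The strands are then stacked. Expanding $\mathsf a_j$ at the other end by (R1) gives the quantum minor. The reversed case follows from the antipode formulas in Section 2.3.

For (d), corrections lower the state sum of a later bundle and raise that of an earlier one. In the two cases listed this forces a repeated state. ∎

For $v=v(e)$, define $\mathsf g_{v,j}=c_e(\{1,\dots,j\},\{n-j+1,\dots,n\})$. For interior $v$, let $\mathsf g_{v,j}$ consist of $j$ parallel loops around $v$ with $\mathsf a_j$ inserted, oriented like the sides of the face.

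For a half-edge $h$ of $\beta$, define
$$D_{h,j}=\sum_{i=1}^{j}(\beta,i,i+n-j)\ \text{ if $h$ is initial},\qquad D_{h,j}=\sum_{i=1}^{n-j}(\beta,i+j,i)\ \text{ if $h$ is terminal}.$$
Put $G_{v,j}=\sum_iD_{h_i,j}$, summed over the face of $v$. The $D_{h,j}$ run once through all non-principal diagonals of all the matrices. Hence:

> The vectors $G_{v,j}$ and $I_\beta$ are the indicator vectors of a partition of $E$.

We call the parts of this partition *blocks*.

**Proposition 3.3.** *The element $\mathsf g_{v,j}$ is defined over $\mathbb Z[\hat q^{\pm1}]$, and hence over $\mathcal R$. The element $\tilde{\mathsf g}_{v,j}=\mathsf g_{v,j}\,y^{\deg G_{v,j}}$ lies in $\widetilde{\mathcal S}$. It has leading exponent $G_{v,j}$ with unit coefficient, and*
$$\tilde{\mathsf g}_{v,j}\,x_\varepsilon=\chi(G_{v,j},\varepsilon)\,x_\varepsilon\,\tilde{\mathsf g}_{v,j}.$$

*Proof.* Push the curve onto the boundary of the face of $v$, and cut it at each gap between consecutive sides. By Lemma 3.2(b) and its proof, which also covers loops, we get a sum with unit coefficients of unions of bundles along the sides. It is indexed by a choice of $K$ at each such gap, with states $K$ at the earlier half-edge and $\bar K$ at the later one.

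If both sides of a band occur, stack their bundles by a height exchange at one end. This preserves every $\mathrm{st}_h$. By Lemma 3.2(a),(c), each term is then $\iota$ of an integral combination of products of quantum minors, of degree $\deg G_{v,j}$.

Replacing a set of states $K$ by $\bar K^c$ changes its sum by a constant. So each gap contributes a constant minus $\sum_{i\in K}i$ to $\mathrm{ht}$. The unique term of maximal $\mathrm{ht}$ therefore has $K=\{1,\dots,j\}$ at every gap.

In that term every side starts with the lowest states and ends with the highest. By Lemma 3.2(d), stacking causes no corrections. The term is thus a unit times a product of corner minors, whose leading exponents are the $D_{h_i,j}$. This proves the assertions on integrality and leading exponents.

Now draw $\mathsf g_{v,j}$ close to $v$, away from a given stated diagram. For interior $v$ the two commute. For boundary $v$, Lemma 3.2(d) shows that their products in both orders are unit multiples of their negatively ordered union. Since $\mathcal S$ is free over $\mathbb Z[\hat q^{\pm1}]$, the resulting identity holds integrally. Leading terms identify the scalar. ∎

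At a root of unity, put $X_\varepsilon=x^{m\varepsilon}$. Up to powers of $y$, this is $\mathcal F(x_\varepsilon)$. The next lemma is essentially [KW1, Lemma 5.12], which rests on [Wan]. We include a proof valid for all $m$.

**Lemma 3.4.** $X_\varepsilon x_{\varepsilon'}=\chi(m\varepsilon,\varepsilon')\,x_{\varepsilon'}X_\varepsilon$.

*Proof.* We have $(q-q^{-1})\sum_{i=1}^mq^{-2i}=0$. By (2.2), it follows that $u_\varepsilon^m$ commutes with each generator up to a power of $q$. It remains to show that the corrections in the proof of Proposition 3.1 cancel.

Let one endpoint pass the $m$ equally stated endpoints of $X_\varepsilon$ at a half-edge. At most one correction occurs, because afterwards the state of the moving endpoint admits no other. Suppose it occurs at the $i$-th step. Up to factors independent of $i$, the other steps contribute $q^{-i}$. Moving the altered generator to one side by (2.2) contributes another $q^{-i}$. So the corrections add up to a multiple of $(q-q^{-1})\sum_iq^{-2i}=0$. ∎

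### 3.3. Values of the form

For a gap $\gamma$ on an edge, put
$$S_\gamma(\mathbf l)=\sum_{h\text{ before }\gamma}\mathrm{wt}_h\mathbf l-\sum_{h\text{ after }\gamma}\mathrm{wt}_h\mathbf l,$$
where the sums run over that edge.

**Lemma 3.5.**

*(a) $\omega(I_\beta,\mathbf l)=0$ and $\omega(D_{h,j},\mathbf l)=\big(\varpi_j,\ S_{h^+}(\mathbf l)-S_{(h^*)^-}(\mathbf l)\big)$.*

*(b) $\omega(G_{v,j},\mathbf l)$ equals $0$ for interior $v$, and $(\varpi_j,\mathrm{wt}_e\mathbf l+\mathrm{wt}_{e^+}\mathbf l)$ for $v=v(e)$.*

*(c) $\chi(m\mathbf k,\mathbf l)=q^{m\sum_e(\mathrm{wt}_e\mathbf k,\,\mathrm{wt}_e\mathbf l)}\ \zeta^{2m\langle\deg\mathbf k,\,\deg\mathbf l\rangle}$.*

*Proof.* (a) The vector $I_\beta$ has zero weights and is orthogonal to everything under $\omega_0$.

The vector $D_{h,j}$ has weight $-\varpi_j$ at $h$ and $\varpi_j$ at $h^*$. For either end $h$ of $\beta$, the definition gives
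$$\omega_0\big(D_{h,j},(\beta,i,i')\big)=\delta_{i'>n-j}-\delta_{i\le j}=(\varpi_j,\,w_{\bar i'}-w_i).$$
So $\omega_0(D_{h,j},\mathbf l)=(\varpi_j,\mathrm{wt}_h\mathbf l+\mathrm{wt}_{h^*}\mathbf l)$. Substitute this into the definition of $\omega$.

(b) The formula in (a) telescopes along the face.

(c) We have
$$\sum_e(\mathrm{wt}_e\mathbf k,\mathrm{wt}_e\mathbf l)-\omega(\mathbf k,\mathbf l)=\Big(\sum_h(\mathrm{wt}_h\mathbf k,\mathrm{wt}_h\mathbf l)-\omega_0(\mathbf k,\mathbf l)\Big)+2\sum_{h'<h}(\mathrm{wt}_h\mathbf k,\mathrm{wt}_{h'}\mathbf l).$$
On two basis vectors of one band, the large bracket is congruent to $-2/n$ modulo $2\mathbb Z$. On basis vectors of different bands it vanishes. By (2.1), the right side is therefore congruent to $-\frac2n\langle\deg\mathbf k,\deg\mathbf l\rangle$ modulo $2\mathbb Z$. Now use $q^{2m}=1$. ∎

## 4. The center

### 4.1. Lifting central monomials

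Define
$$\Lambda_z=\{\mathbf k\in L:\chi(\mathbf k,\cdot)=1\},\qquad\Lambda=\{\mathbf k\in L:\mathbf k\bmod m\text{ is constant on each block}\}.$$
Thus $\Lambda$ is generated by $mL$, the $G_{v,j}$ and the $I_\beta$.

We use two kinds of vectors of degree zero.

- A difference of two basis vectors in one row or one column has a root as its weight at one half-edge, and weight zero at all others. Any root can be obtained at any half-edge.
- A *square* $\square=(\beta,i,j)+(\beta,i+1,j+1)-(\beta,i,j+1)-(\beta,i+1,j)$ has all weights zero. By Lemma 3.5(c), $m\square\in\Lambda_z$.

**Lemma 4.1.** $\Lambda_z\subset\Lambda$.

*Proof.* Let $\mathbf k\in\Lambda_z$, and let $(k_{ij})$ be its matrix in the band $\beta$. Directly from the definition,
$$\omega(\mathbf k,\square)=\omega_0(\mathbf k,\square)=2(k_{i+1,j+1}-k_{ij}).$$
So $\mathbf k$ is constant modulo $m$ on every diagonal. Write
$$\mathbf k=m\mathbf k'+\sum_{h,j}\lambda_{h,j}D_{h,j}+\sum_\beta\lambda_\beta I_\beta .$$

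Let $h_i,h_{i+1}$ be consecutive in a face, and let $\gamma=h_{i+1}^+=(h_i^*)^-$. Choose $\mathbf l$ of degree zero whose weight is the $j$-th simple root $\theta$ at $h_{i+1}$, is $-\theta$ at $h_i^*$, and is zero elsewhere.

All edge weights of $\mathbf l$ vanish, so $\chi(m\mathbf k',\mathbf l)=1$ by Lemma 3.5(c). Also $S_\gamma(\mathbf l)=2\theta$, and $S_{\gamma'}(\mathbf l)=0$ for every other gap $\gamma'$. Lemma 3.5(a) now gives
$$1=\chi(\mathbf k,\mathbf l)=q^{2(\lambda_{h_{i+1},j}-\lambda_{h_i,j})}.$$
So $\lambda_{h,j}$ is constant modulo $m$ along each face. ∎

Let $\mathbf k\in\mathbb N^E\cap\Lambda$. Let $\lambda_{v,j}$ and $\lambda_\beta$ be its least non-negative residues modulo $m$ on the blocks. Since the blocks are disjoint,
$$\mathbf k=m\mathbf k'+\sum\lambda_{v,j}G_{v,j}+\sum\lambda_\beta I_\beta\qquad\text{with }\mathbf k'\in\mathbb N^E.\tag{4.1}$$
For $m=0$, the residues are the entries themselves and we take $\mathbf k'=0$. Fixing an order of the factors, put
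$$M_{\mathbf k}=\prod_\varepsilon X_\varepsilon^{k'_\varepsilon}\prod_{v,j}\tilde{\mathsf g}_{v,j}^{\lambda_{v,j}}\prod_\beta y_\beta^{n\lambda_\beta}\in\widetilde{\mathcal S}.$$

**Proposition 4.2.** *Let $\mathbf k_0\in\Lambda$. Consider the module of all $z\in\widetilde{\mathcal S}$ with $zx_\varepsilon=\chi(\mathbf k_0,\varepsilon)x_\varepsilon z$ for every $\varepsilon$. It has the basis $\{M_{\mathbf k}:\mathbf k\in\mathbb N^E\cap(\mathbf k_0+\Lambda_z)\}$. For $\mathbf k_0=0$, this is a basis of $\mathcal Z(\widetilde{\mathcal S})$.*

*Proof.* By Section 3, $M_{\mathbf k}$ has leading exponent $\mathbf k$ with unit coefficient, and $M_{\mathbf k}x_\varepsilon=\chi(\mathbf k,\varepsilon)x_\varepsilon M_{\mathbf k}$. So the listed elements are independent and lie in the module.

Let $z\ne0$ lie in the module, with leading exponent $\mathbf k$. Comparing leading terms gives $\mathbf k\in\mathbf k_0+\Lambda_z$, so $\mathbf k\in\Lambda$ by Lemma 4.1. Subtract a multiple of $M_{\mathbf k}$ and argue by induction on $\prec$. ∎

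### 4.2. When $\hat q$ is generic

**Corollary 4.3.** *If $q$ is not a root of unity, then $\mathcal Z(\mathcal S)$ is the polynomial ring on the $\mathsf g_{v,j}$ with $v$ interior.*

*Proof.* Put $\lambda_v=\sum_j\lambda_{v,j}\varpi_j$ in (4.1). By Lemma 3.5(b), $\mathbf k\in\Lambda_z$ exactly when $\lambda_{v(e)}+\lambda_{v(e^-)}=0$ for all $e$. These weights are dominant, so they all vanish. Proposition 4.2 then shows that $\mathcal Z(\widetilde{\mathcal S})$ is a polynomial ring on the interior $\tilde{\mathsf g}_{v,j}$ and the $y_\beta^n$. Apply (3.1). ∎

### 4.3. When $\hat q$ is a root of unity

From now on, $\zeta$ is a root of unity.

**Lemma 4.4.** *Let $\mathbf k=m\mathbf k'+\sum\lambda_{v,j}G_{v,j}+\sum\lambda_\beta I_\beta$ with arbitrary integer coefficients, and put $\lambda_v=\sum_j\lambda_{v,j}\varpi_j$. Then $\mathbf k\in\Lambda_z$ if and only if (1.1) holds with $\mathrm{wt}_e\mathbf k'$ in place of $\mathrm{wt}_e\alpha$ and $a=\deg\mathbf k'$ in place of $[\alpha]$.*

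*Proof.* Put $\nu_e=m\,\mathrm{wt}_e\mathbf k'+\lambda_{v(e)}+\lambda_{v(e^-)}$. By Lemma 3.5,
$$\chi(\mathbf k,\mathbf l)=q^{\sum_e(\nu_e,\mathrm{wt}_e\mathbf l)}\,\zeta^{2m\langle a,\deg\mathbf l\rangle}.$$
Take $\mathbf l$ of degree zero with a single root as its weight. This shows that $\nu_e=\ell\mu_e$ with $\mu_e\in P$ is necessary. Given this, (2.1) and (2.3) turn the formula into
$$\chi(\mathbf k,\mathbf l)=\zeta^{\langle2ma+\ell\sum_e[\mu_e]c_e,\ \deg\mathbf l\rangle}.$$
The claim follows because $\langle\ ,\ \rangle$ is unimodular on $H$. ∎

*Proof of Theorem 1.* By (3.1) and Proposition 4.2, the center is spanned by the images of the $M_{\mathbf k}$ with $\mathbf k\in\mathbb N^E\cap\Lambda_z$. By Lemma 4.4, these are among the stated products.

Conversely, apply Proposition 3.1 at the parameter $\hat q^{m^2}$. It shows that any stated web $\alpha$ is a combination of products of the arcs $\iota(u_\varepsilon)$, all with the same edge weights and class as $\alpha$. So $\mathcal F(\alpha)$ is the same combination of products of the $\iota(u_\varepsilon^m)$. By Proposition 3.3 and Lemmas 3.4 and 4.4, every product satisfying (1.1) is central. ∎

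*Proof of Corollary 2.* Here $m'=\ell=m$, so (1.1) says only that $\lambda_{v(e)}+\lambda_{v(e^-)}\in mP$ for all $e$. On an odd circle this forces $\lambda_v=0$, because $m$ is odd. On an even circle, for each $j$, the exponents either all vanish or alternate between $k$ and $m-k$. The elements $\mathsf g_{v,j}$ commute with one another up to units, so the corollary follows from Theorem 1. ∎

## 5. The PI-degree

### 5.1. Reduction to a lattice

**Proposition 5.1.** $\operatorname{rank}_{\mathcal Z}\mathcal S=[L:\Lambda_z]$.

*Proof.* By (3.1), we may work with $\widetilde{\mathcal S}$. The index is finite, since $m'L\subset\Lambda_z$. Elements $x^{\mathbf k}$ with exponents in distinct cosets of $\Lambda_z$ are independent over the center, as leading exponents show. This gives the lower bound.

Suppose that $N$ elements of total degree at most $i_0$ are independent over the center. Comparing $\mathcal R$-ranks in bounded degree and using Proposition 4.2 gives
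$$N\cdot\#\{\mathbf k\in\mathbb N^E\cap\Lambda_z:|\mathbf k|\le i\}\le\#\{\mathbf k\in\mathbb N^E:|\mathbf k|\le i+i_0\}.$$
Letting $i\to\infty$ gives $N\le[L:\Lambda_z]$. ∎

### 5.2. Proof of Theorem 3

There are $(n-1)(s+p)+r$ blocks, so $[L:\Lambda]=m^{(n^2-1)r-(n-1)(s+p)}$. Let $\Lambda^\perp=\{\mathbf l\in L:\chi(\Lambda,\mathbf l)=1\}$. The form $\chi$ pairs $\Lambda/\Lambda_z$ perfectly with $L/\Lambda^\perp$, so $[\Lambda:\Lambda_z]=[L:\Lambda^\perp]$.

For $\mathbf l\in L$, let $a\in H$ be the class of $\deg\mathbf l$. Write
$$\mathrm{wt}_e\mathbf l=\sum_{i<n}z_{e,i}w_i,\qquad\tau_e=\sum_{i<n} z_{e,i}.$$
As $\mathbf l$ varies, the data $a$, $\tau_e$ and $z_{e,i}$ ($2\le i<n$) are arbitrary subject to $\tau_e\equiv\partial_ea\pmod n$.

The lattice $P$ is generated by $w_n$ and the $w_i-w_n$. These pair with $\mathrm{wt}_e\mathbf l$ to give $-\tau_e/n$ and $z_{e,i}$ respectively. Apply Lemma 3.5(b) to the $G_{v,j}$ and Lemma 4.4 to $m\mathbf l$. We find that $\mathbf l\in\Lambda^\perp$ if and only if, for all $e$,
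$$z_{e,i}+z_{e^+,i}\equiv0,\qquad mz_{e,i}\equiv0\pmod\ell\qquad(2\le i<n),\tag{5.1}$$
$$\tau_e+\tau_{e^+}\equiv0\ \ (\mathrm{mod}\ m'),\qquad m\tau_e\equiv0\ \ (\mathrm{mod}\ \ell),\qquad2a+\sum_e\tau_ec_e\in dH.\tag{5.2}$$

For each $i$, (5.1) has $m$ solutions modulo $\ell$ on an even circle and $\gcd(2,m)$ on an odd circle. So it has index $\ell^s/(m^t\gcd(2,m)^o)$.

Condition (5.2) depends only on $(a,\tau)\in H/d_0H\times\mathbb Z_{m'}^s$. The pairs that occur are the $d_0^{r-p}\ell^s$ pairs with
$$\partial_ea\equiv\tau_e\pmod{d_0}.\tag{5.3}$$
Write the number of common solutions of (5.2) and (5.3) as $(d_0m)^tN$. Multiplying all the indices gives the formula of Theorem 3 with
$$\kappa=\frac{(\ell/m)^{(n-1)s}}{\gcd(2,m)^{(n-2)o}\,N}.\tag{5.4}$$
It remains to find $N$. We use the identity $\partial_e\big(\sum_{e'}\rho_{e'}c_{e'}\big)=\rho_{e^-}-\rho_e$.

**Case 1: $m'$ is odd.** Here $\ell=m$ and $d=d_0$. The vector $\tau$ alternates in sign on even circles and vanishes on odd ones, which gives $(m')^t$ choices. It determines $a$. Then (5.3) holds, because $2\partial_ea\equiv\tau_e-\tau_{e^-}\equiv2\tau_e$. So $N=1$.

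**Case 2: $\mathrm{val}(m')>\mathrm{val}(n)$.** Here $\ell=2m$, $d=2d_0$ and $m'=2d_0m$. We must have $\tau=2\rho$ with $\rho_e+\rho_{e^+}\equiv0\pmod{d_0m}$. This determines $a\equiv-\sum\rho_ec_e$, and (5.3) follows. So $N=\gcd(2,d_0m)^o$.

In this case $m$ is even exactly when $\mathrm{val}(m')\ge\mathrm{val}(n)+2$, and $d_0$ is even exactly when $n$ is. So (5.4) gives the last three values of $\kappa$.

**Case 3: $1\le\mathrm{val}(m')\le\mathrm{val}(n)$.** Here $\ell=m$ is odd and $d=d_0$ is even. The last condition of (5.2) is solvable exactly when all $\tau_e$ have the same parity $\delta\in\{0,1\}$. Write $\tau_e=\delta+2\rho_e$. The solutions are then
$$a=-\sum_e\rho_ec_e+\tfrac d2a',\qquad a'\in H/2H,$$
and (5.3) becomes
$$\tfrac d2\,\partial_ea'\equiv\tfrac12(\tau_e+\tau_{e^-})\pmod d.$$
The right side is a multiple of $d/2$. The image of $\partial\colon H/2H\to\mathbb Z_2^s$ consists of the vectors of even sum, and its kernel has order $2^{2g+b-1}$. So there are $2^{2g+b-1}$ solutions $a'$ if $\sum_e\tau_e\equiv0\pmod d$, and none otherwise.

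For given $\delta$, each even circle offers $m'/2$ choices of $\tau$ and contributes zero to the sum. On an odd circle, $\tau$ is constant and equal to $0$ or $m'/2$. Since $m'/2\equiv d/2\pmod d$, the value $m'/2$ must be taken on an even number of odd circles.

- Suppose $m'\equiv2\pmod4$. Then $\delta=0$ gives one pattern on the odd circles, and $\delta=1$ gives one more if $o$ is even. So $N=4^{g+\lfloor o/2\rfloor}$.
- Suppose $4\mid m'$. Then $\delta=0$ gives $2^{\max(o-1,0)}$ patterns, and $\delta=1$ is possible only if $o=0$. So $N=4^{g+\max(o-1,0)}$.

In both cases $\kappa=1/N$. ∎

## 6. The Azumaya locus

In this section $\mathcal R=\mathbb C$ and $Z=\mathcal Z(\widetilde{\mathcal S})$. By (3.1), $\mathcal S[y_\beta^{\pm1}]$ arises from $\widetilde{\mathcal S}[y_\beta^{-n}]$ by a finite étale extension of the center. It therefore suffices to prove Theorem 4 for $\widetilde{\mathcal S}$, with $\tilde{\mathsf g}_{v,j}$ in place of $\mathsf g_{v,j}$.

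The elements $Y_\varepsilon=X_\varepsilon^d$ are central, with leading exponents $m'\varepsilon$. So they generate a polynomial ring $Z_0$, and $\widetilde{\mathcal S}$ is free over $Z_0$ on the $x^{\mathbf k}$ with $0\le k_\varepsilon<m'$. In particular, $Z$ is an affine domain of dimension $|E|$.

Choose positive integer weights on $E$ that induce $\prec$ on the monomials of degree two. By Proposition 3.1, the associated graded algebra of the resulting filtration is a quantum affine space. Hence $\widetilde{\mathcal S}$ has finite global dimension [MR, Chapter 7].

### 6.1. A Frobenius form

Let $\mathbf 1\in L$ have all entries equal to $1$, and let $\Pi$ be the product of the $\tilde{\mathsf g}_{v,j}$ over all boundary punctures. Since the blocks partition $E$, Proposition 3.3 and Lemma 3.5 give
$$\Pi x_\varepsilon\Pi^{-1}=\chi(\mathbf 1,\varepsilon)\,x_\varepsilon.$$

**Lemma 6.1.** *There is a $Z_0$-linear map $\phi\colon\widetilde{\mathcal S}\to Z_0$ such that the pairing $(f,f')\mapsto\phi(ff')$ is perfect and $\phi(ff')=\phi(f'\,\Pi f\Pi^{-1})$.*

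*Proof.* For $m'=1$, take $\phi=\mathrm{id}$. Otherwise put $\mathbf t=(m'-1)\mathbf 1$, and let $\phi$ be the coefficient of $x^{\mathbf t}$ in the above basis.

For basis exponents $\mathbf k$ and $\mathbf l$, the product $x^{\mathbf k}x^{\mathbf t-\mathbf l}$ has leading exponent $\mathbf t+\mathbf k-\mathbf l$. So $\phi(x^{\mathbf k}x^{\mathbf t-\mathbf l})$ vanishes for $\mathbf k\prec\mathbf l$ and is a nonzero scalar for $\mathbf k=\mathbf l$. Hence the pairing is perfect. It follows that $\phi(ff')=\phi(f'\sigma(f))$ for a graded automorphism $\sigma$ that fixes $Z$.

The matrices $\big(\phi(x_\varepsilon x^{\mathbf t-\varepsilon'})\big)$ and $\big(\phi(x^{\mathbf t-\varepsilon'}x_\varepsilon)\big)$ are both triangular. Their diagonal entries have ratio $\chi(\varepsilon,\mathbf t)=\chi(\mathbf 1,\varepsilon)$. So $\sigma'=\Pi^{-1}\sigma(\cdot)\Pi$ is unipotent on the span of the $x_\varepsilon$.

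The map $\sigma'$ also fixes $Z$. By the Skolem–Noether theorem, it is inner on the division algebra $\widetilde{\mathcal S}\otimes_Z\operatorname{Frac}Z$. If $\sigma'\ne\mathrm{id}$, there are $f$ and $f'\ne0$ with $\sigma'(f)=f+f'$ and $\sigma'(f')=f'$. Then $f'^{-1}f$ is conjugate to $f'^{-1}f+1$. Taking traces shows that this is impossible in characteristic zero. ∎

### 6.2. Ramification

For a boundary puncture $v$, call the pair $(v,j)$ *unramified* if some vector of $\Lambda_z$ is congruent to $1$ modulo $m$ on the block of $G_{v,j}$. Otherwise call it *ramified*.

**Lemma 6.2.** *The pair $(v,j)$ is ramified exactly when $v$ lies on an odd circle and either $m\ge3$ or $m=n=2$.*

*Proof.* For $m=1$ every pair is unramified. Let $C$ be the circle containing $v$. If $C$ is even, the alternating sum of the $G_{v',j}$ along $C$ lies in $\Lambda_z$.

Suppose $C$ is odd. Lemma 4.4 gives $2\lambda_v\in mP$ for every vector of $\Lambda_z$. This excludes the residue $1$ when $m\ge3$.

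Let $m=2$ and $n\ge3$. Choose a simple root $\theta$ adjacent to the $j$-th one, so that its $\varpi_j$-coordinate is $-1$. Take $\lambda_{v'}=\theta$ on $C$ and $\lambda_{v'}=0$ elsewhere. Take $\mathbf k'$ of degree zero, with weight $-\theta$ on the edges of $C$ and zero on the others. By Lemma 4.4 the resulting vector lies in $\Lambda_z$.

Let $m=n=2$, and suppose that $\mathbf k\in\Lambda_z$ has residue $1$ at $v$. By Lemma 4.4 we may take $\lambda_{v'}=\varpi_1$ all along $C$, and then each $\mathrm{wt}_e\mathbf k'$ with $e\subset C$ is an odd multiple of $\varpi_1$. The indicator vector of each block has total weight zero on $C$. So Lemma 3.5(b) gives
$$\chi\Big(\sum_{v'\in C}G_{v',1},\ \mathbf k\Big)=q^{4\left(\varpi_1,\ \sum_{e\subset C}\mathrm{wt}_e\mathbf k'\right)}=-1,$$
a contradiction. ∎

**Lemma 6.3.** *Let $\mathfrak p$ be a height one prime of $Z$ that contains no $\tilde{\mathsf g}_{v,j}^{m'}$ with $(v,j)$ ramified. Then conjugation by $\Pi$ agrees with conjugation by an invertible element of $\widetilde{\mathcal S}_{\mathfrak p}$.*

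*Proof.* Let $z_1,z_2\in Z$ be homogeneous, with leading exponents $\mathbf k_1,\mathbf k_2$ of disjoint support. By Proposition 4.2, $Z/(z_1,z_2)$ is spanned by those $M_{\mathbf k}$ with $\mathbf k\notin\mathbf k_i+\mathbb N^E$ for $i=1,2$. So it has dimension at most $|E|-2$. Therefore $\mathfrak p$ contains at most one $Y_{\varepsilon_0}$ and at most one $\tilde{\mathsf g}_{v,j}^{m'}$.

If $\mathfrak p$ contains no $\tilde{\mathsf g}_{v,j}^{m'}$ with $v$ on the boundary, then $\Pi$ itself is invertible. Otherwise it contains one, with $(v,j)$ unramified. Choose $\mathbf k_0\in\Lambda_z$ with residue $1$ on its block. Write $\mathbf 1-\mathbf k_0$ in the form (4.1), with $\lambda_{v,j}=0$ and $\mathbf k'\in L$.

Adding a multiple of a square to $\mathbf k'$ does not change $\chi(m\mathbf k',\cdot)$. So we may assume $k'_{\varepsilon_0}=0$. Then
$$\prod_\varepsilon X_\varepsilon^{k'_\varepsilon}\prod_{v'\text{ boundary},\ j'}\tilde{\mathsf g}_{v',j'}^{\lambda_{v',j'}}$$
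is invertible in $\widetilde{\mathcal S}_{\mathfrak p}$. It conjugates $x_\varepsilon$ to $\chi(\mathbf 1,\varepsilon)x_\varepsilon$. ∎

### 6.3. Proof of Theorem 4

By Lemma 6.2, we must show the following. A maximal ideal $\mathfrak m$ of $Z$ is Azumaya if and only if $Z_{\mathfrak m}$ is regular and $\mathfrak m$ contains no $\tilde{\mathsf g}_{v,j}^{m'}$ with $(v,j)$ ramified.

**Necessity.** Let $\mathfrak m$ be Azumaya, so that $\widetilde{\mathcal S}_{\mathfrak m}$ is free over $Z_{\mathfrak m}$. A finite projective resolution of $\widetilde{\mathcal S}/\mathfrak m\widetilde{\mathcal S}$ gives a finite free $Z_{\mathfrak m}$-resolution of a sum of copies of the residue field. So $Z_{\mathfrak m}$ is regular.

Let $(v,j)$ be ramified and put $\mathsf g=\tilde{\mathsf g}_{v,j}$. If $\mathsf gf\in Z$, then $f$ satisfies the condition of Proposition 4.2 with $\mathbf k_0=-G_{v,j}$. No vector of $-G_{v,j}+\Lambda_z$ has residue $0$ on the block of $G_{v,j}$. So $f$ is divisible by $\mathsf g$, and hence $Z\cap\mathsf g\widetilde{\mathcal S}\subset\mathsf g^2\widetilde{\mathcal S}$.

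Every two-sided ideal of an Azumaya algebra is generated by central elements. Therefore $\mathsf g\widetilde{\mathcal S}_{\mathfrak m}=\mathsf g^2\widetilde{\mathcal S}_{\mathfrak m}$. So $\mathsf g$ is invertible in $\widetilde{\mathcal S}_{\mathfrak m}$, and $\mathsf g^{m'}\notin\mathfrak m$.

**Sufficiency.** Being free over $Z_0$, the algebra $\widetilde{\mathcal S}$ is a maximal Cohen–Macaulay $Z$-module. Since $Z_{\mathfrak m}$ is regular, $\widetilde{\mathcal S}_{\mathfrak m}$ is free over it. Let $\operatorname{Tr}$ be its regular trace, and let $\mathfrak p\subset\mathfrak m$ be a prime of height one.

The $Z$-module $\Omega=\operatorname{Hom}_{Z_0}(Z,Z_0)$ is torsion-free of rank one. So $\Omega_{\mathfrak p}$ is free over the discrete valuation ring $Z_{\mathfrak p}$. We also have
$$\operatorname{Hom}_{Z_0}(\widetilde{\mathcal S},Z_0)=\operatorname{Hom}_Z(\widetilde{\mathcal S},\Omega).$$
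Hence $\phi$ induces a $Z_{\mathfrak p}$-linear form $\phi_{\mathfrak p}\colon\widetilde{\mathcal S}_{\mathfrak p}\to Z_{\mathfrak p}$ with the two properties of Lemma 6.1.

Let $\Pi'$ be the invertible element of Lemma 6.3, and put $\psi(f)=\phi_{\mathfrak p}(f\,\Pi'^{-1})$. Then $\psi$ is a trace whose pairing is perfect. Traces on a central simple algebra are proportional, so $\psi=c\operatorname{Tr}$ with $c\in\operatorname{Frac}Z$.

Since $\operatorname{Tr}(1)$ is a positive integer, $c\in Z_{\mathfrak p}$. By perfectness, $\operatorname{Tr}=\psi(f\,\cdot)$ for some $f\in\widetilde{\mathcal S}_{\mathfrak p}$. Then $f=c^{-1}$ is central, so $c$ is invertible in $Z_{\mathfrak p}$.

The discriminant of $\operatorname{Tr}$ thus lies in no height one prime of $Z_{\mathfrak m}$, and so it is invertible. Therefore $\widetilde{\mathcal S}/\mathfrak m\widetilde{\mathcal S}$ has a nondegenerate trace form and is semisimple. Hence $\widetilde{\mathcal S}_{\mathfrak m}$ is separable over its center, that is, Azumaya. ∎
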